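# Commutators with arbitrary automorphisms of finite groups: rank bounds with optimal exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be any set of automorphisms of any finite group $G$, and suppose that every set of commutators $[g,s]$ generates an $r$-generator subgroup. We prove that $[G,S]$ has rank $O(r^3\log 2r)$ modulo a product of $O(r^2)$ components of type $PSL_2$. For coprime groups of automorphisms, and for Sylow $p$-subgroups of $p$-soluble groups, the rank of $[G,S]$ itself is $O(r^2\log 2r)$. Both exponents are optimal.

## 1. Introduction

All groups are finite. The *rank* $\operatorname{rk}K$ is the least $d$ such that every subgroup of $K$ is $d$-generated. Throughout, $G$ is a normal subgroup of $\Gamma=G\langle S\rangle$, where $S$ is a nonempty subset of $\Gamma$. This covers both subsets of $G$ and sets of automorphisms of $G$. Put
$$I_G(S)=\{[g,s]:g\in G,\ s\in S\},\qquad H=[G,S]=\langle I_G(S)\rangle\trianglelefteq\Gamma .$$
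For $r\ge1$, we say that $(G,S)$ has *property $\mathcal P_r$* if every subset of $I_G(S)$ generates an $r$-generator subgroup.

### Previous results

Acciarri, Guralnick and Shumyatsky [4] treated a single coprime automorphism, bounding $\operatorname{rk}H$ in terms of $r$ and the order of the automorphism. Acciarri, Guralnick, Khukhro and Shumyatsky then proved the following under $\mathcal P_r$.

* The rank of $H$ is bounded in terms of $r$ if $S$ is a Sylow $p$-subgroup of a $p$-soluble group $G$, or a coprime group of automorphisms [1, Theorems 1.1 and 1.4]. The same holds for a Sylow subgroup of any $G$, provided that $(G,\{y\})$ has $\mathcal P_r$ for all $y\in I_G(S)$ [1, Theorem 1.2]. Without this proviso there are counterexamples of type $PSL_2(q)$ [1, §5].
* The rank of $H$ is bounded in terms of $r$ if $S$ is a $\pi$-group of automorphisms of a $\pi$-soluble group [2].
* If $S$ is a Carter subgroup, then $\operatorname{rk}H$ is bounded in terms of $r$ and the ranks of the composition factors $PSL_2(q)$ with $q\equiv7\pmod 8$ [3]. If $G$ is simple and $S$ consists of one element of $G$ of prime order, then $G$ has $r$-bounded rank or is some $PSL_2(q)$ [3].

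Each of these theorems restricts $G$ or $S$, and their bounds are unspecified functions.

### New results

**Theorem A.** *There is an absolute constant $C_0$ with the following property. Let $(G,S)$ be any pair with $\mathcal P_r$. Let $E$ be the product of the components $L$ of $H$ such that $L/Z(L)\cong PSL_2(p^f)$ with $p$ prime and $f>C_0r$. Then*
$$\operatorname{rk}(H/E)=O(r^3\log 2r).$$
*There are $O(r^2)$ such components. Every $s\in S$ normalizes each of them, and either centralizes it or fixes no point of its projective line.*

So the counterexamples in [1] show the only kind of obstruction. The next theorem sharpens Theorems 1.1 and 1.4 of [1].

**Theorem B.** *If $(G,S)$ has $\mathcal P_r$, the group $\Gamma$ is $\pi$-separable, and $S$ is a Hall $\pi$-subgroup of $\Gamma$, then*
$$\operatorname{rk}H=O(r^2\log 2r).$$
*In particular, this holds for Sylow $p$-subgroups of $p$-soluble groups and for coprime groups of automorphisms.*

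**Theorem C.** *Both exponents are optimal. In each of the two special cases of Theorem B, $\operatorname{rk}H$ can be at least $\binom r2$. For $r=4n$, there are a soluble group $G$ and a subgroup $S$ of order $2$ with $\mathcal P_r$ and $\operatorname{rk}H\ge n\binom n2$.*

**Corollary D.** *Assume $\mathcal P_r$. Then $\operatorname{rk}H=O(r^3\log 2r)$ in each of the following cases:*

1. *$H$ has no component of type $PSL_2$;*
2. *$G$ is $\pi$-soluble and $S$ is any set of $\pi$-elements;*
3. *$(G,\{y\})$ has $\mathcal P_r$ for every $y\in I_G(S)$.*

We do not know whether the logarithmic factors are needed. The proofs use the classification of finite simple groups, but not the rank theorems of [1–4]. From those papers we borrow the use of powerful subgroups and, for groups of Lie type, the division into cases according to whether a parabolic subgroup is normalized.

## 2. Preliminaries

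We write $a\ll b$ or $b\gg a$ for $a=O(b)$. All implied constants are absolute. "Simple" means nonabelian simple, and $\operatorname{rk}_pK$ is the rank of a Sylow $p$-subgroup of $K$. We use the following known results.

* **(Q1)** $\operatorname{rk}K\le1+\max_p\operatorname{rk}_pK$ (Guralnick, Lucchini [10]).
* **(Q2)** A simple group $T$ is 2-generated and $\operatorname{Out}T$ is soluble. The orders of $\operatorname{Out}T$ and of the Schur multiplier are $O((\operatorname{rk}T)^2)$. These facts follow from the classification.
* **(Q3)** If $Y$ is a normal subset of a simple group $T$ with $|Y|>1$, then $Y^k=T$ for some $k\ll\log|T|/\log|Y|$ (Liebeck–Shalev [13]).
* **(Q4)** Let $V$ be a finite vector space of characteristic $p$. A $p'$-subgroup of $GL(V)$ has order at most $|V|^2$ (Halasi–Podoski [11]). A soluble completely reducible subgroup has order at most $|V|^{9/4}$ (Pálfy, Wolf; see [14, Theorem 3.5]).
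* **(Q5)** If $V$ is a faithful irreducible $\mathbb F_pK$-module, then $\dim\mathrm H^1(K,V)\le\dim V$ (Aschbacher–Guralnick [5]).
* **(Q6)** The rank of a powerful $p$-group equals its minimal number of generators (Lubotzky–Mann; see [6, Theorem 2.9]).
* **(Q7)** A $p$-subgroup of $GL_d(F)$, where $\operatorname{char}F\ne p$, has rank at most $2d$, because it is monomial over $\bar F$.

For a prime $\ell$, let $\rho_\ell(G,x)$ be the largest $a$ such that a subgroup generated by a subset of $I_G(x)$ maps onto $C_\ell^a$. For $x\in X$, let $e(X,x)$ be the largest $a$ such that a subgroup generated by $X$-conjugates of $x$ maps onto $C_\ell^a$ for some prime $\ell$.

Property $\mathcal P_r$ passes to subsets of $S$, conjugates of $S$ and invariant sections of $G$. It implies
$$\rho_\ell(G,s)\le r,\qquad e(G\langle s\rangle,s)\le r+1,\qquad \dim[W,S]\le r\tag{1}$$
for all $s\in S$ and all $S$-invariant elementary abelian sections $W$ of $G$. For the middle inequality, note that if $y\in Y\subseteq s^G$, then $Y^{-1}y\subseteq I_G(y)$. Also, since $H\le\langle S^\Gamma\rangle$, the group $H$ acts trivially in any action of $\Gamma$ in which $S$ acts trivially.

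**Lemma 1.** *Let $x\in\Gamma$ and $\rho=\rho_p(G,x)$. Let $K\le G$ be a $p$-subgroup with a normal series of length $c$ whose factors are elementary abelian. Then each left coset of $K$ in $\Gamma$ contains at most $p^{\rho c}$ elements of $x^G$. Consequently $|K|\le p^{\rho c}|C_G(x)|$, and $|K:C_K(x)|\le p^{\rho c}$ if $x$ normalizes $K$.*

*Proof.* Let $K/K_1$ be the top factor, and let $y\in x^G$. If $z\in x^G\cap yK$, then $z^{-1}y\in K\cap I_G(y)$. The images of these elements in $K/K_1$ generate a group of order at most $p^\rho$. So $x^G\cap yK$ meets at most $p^\rho$ cosets of $K_1$, and induction on $c$ applies. The consequences follow from $x^G\subseteq xG$ and $x^K\subseteq xK$ respectively. ∎

**Lemma 2.** *Let $x\in X$ and $N=\langle x^X\rangle$. Let $(K_i)_{i\in\Lambda}$ be normal subgroups of $N$, indexed by a transitive $X$-set so that $K_{ig}=K_i^g$. Suppose that $x\notin K_i$ for exactly $u\ge1$ indices. Suppose also that in some $N/K_i$, certain $N$-conjugates of $x$ generate a group mapping onto $C_\ell^a$, where $a\ge1$. (This always holds with $a=1$.) Then*
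$$u/|\Lambda|\ge a/(2e(X,x)).$$

*Proof.* By conjugating we obtain, for each $i$, a set $Y_i\subseteq x^X$ lying in one $N$-class whose image in $N/K_i$ generates a group mapping onto $C_\ell^a$. Draw an arrow $i\to j$ if $j\ne i$ and $Y_i\not\subseteq K_j$. All out-degrees are $u-1$, so every subgraph has a vertex of degree at most $2u-2$. The graph is therefore $(2u-1)$-colourable and has an independent set $J$ with $|J|\ge|\Lambda|/(2u-1)$.

The image of $\langle Y_i:i\in J\rangle$ in $\prod_{i\in J}N/K_i$ is the direct product of the images of the groups $\langle Y_i\rangle$. Hence $a|J|\le e(X,x)$. ∎

## 3. A lower bound for supports

For $T$ simple and $1\ne x\in\operatorname{Aut}T$, let $\alpha(T,x)$ be the least number of $T$-conjugates of $x$ that generate a group containing $T$.

**Lemma 3.** *We have $\alpha(T,x)\ll e(T\langle x\rangle,x)$. Moreover $\alpha(T,x)\ll1$ if $T\cong PSL_2(q)$ or if $|x|$ is coprime to $|T|$.*

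*Proof.* Write $\alpha$ and $e$ for these two numbers, and note that $e\ge1$. Applying (Q3) to $Y=(x^{-1})^Tx^T$ and two generators of $T$ gives
$$\alpha\ll\log|T|/\log|x^T|.$$
This is $O(1)$ for groups of bounded order or bounded Lie rank.

Let $T=A_n$ with $n$ large, and let $x$ move $m$ points. The centralizer of $x$ in the symmetric group on these points has order at most $m^{m/2}$. So $|x^T|\ge\frac12(\sqrt n/3)^m$ and $\alpha\ll n/m$. Conjugates with disjoint supports give $e\ge\lfloor n/m\rfloor$.

Now let $T$ be classical, with natural module $\mathcal V$ of large dimension $d$ over $F$. Let $\hat T$ be the corresponding quasisimple matrix group, and put $m=\lfloor d/20\rfloor$.

Suppose first that $x$ is induced by a semilinear map $\hat x$. Take the largest $k\le m$ for which there are linearly independent vectors $v_1,\dots,v_k,v_1\hat x,\dots,v_k\hat x$. Then $k\ge1$. By Witt's lemma, the pointwise stabilizer of $v_1,\dots,v_k$ in $\hat T$ takes the tuple $(v_i\hat x)_i$ to at least $|F|^{kd/2}$ tuples. Indeed, each successive image is subject only to independence, at most $2k$ linear conditions and at most one norm condition. Allowing for scalars, $|x^T|\ge|F|^{kd/2-1}$, so $\alpha\ll d/k$.

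If $k=m$, then $\alpha\ll1$. Otherwise let $W$ be the span of the $2k$ vectors. By maximality, $v\hat x\in Fv+W$ for all $v$ in a complement of $W$. This forces $\hat x$ to be linear and to act on that complement as a nonzero scalar modulo $W$. After scaling, $\hat x-1$ has rank at most $4k$, and $\hat x$ preserves the form, if there is one. So $\hat x=\hat x_1\oplus1$, where $\hat x_1$ acts on a (nondegenerate) summand of dimension at most $8k$. Conjugates supported on independent (orthogonal) summands give $e\ge\lfloor d/(16k)\rfloor\gg\alpha$.

The remaining possibility is that $T=PSL_d(q)$ and $x$ interchanges points and hyperplanes. Take independent vectors $v_1,\dots,v_m$, and let $x$ map $\langle v_i\rangle$ to $\ker\phi_i$. The pointwise stabilizer of the $v_i$ takes $(\phi_i)_i$ to every independent tuple of functionals with the same restrictions to $\langle v_1,\dots,v_m\rangle$. So $|x^T|\ge q^{md/2}$ and $\alpha\ll1$.

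Finally, a nontrivial coprime automorphism is conjugate to a field automorphism of a group of Lie type [7]. It is not linear, so the above gives $\alpha\ll1$. ∎

If $x$ acts on a set $\Delta$, let $\delta(x,\Delta)$ be the proportion of points it moves. If $x$ acts linearly on a space $\Delta$, put $\delta(x,\Delta)=\dim[\Delta,x]/\dim\Delta$.

**Proposition 4.** *Let $\Omega$ be a transitive $X$-set or an irreducible $\mathbb F_pX$-module, and let $x\in X$ act nontrivially.*

*(a) We have $\delta(x,\Omega)\gg1/e(X,x)$.*

*(b) Suppose that $\Omega$ is a faithful module, homogeneous for every normal subgroup of $X$, and that $|x|$ is coprime to the order of every component of $X$. Then $\delta(x,\Omega)\gg1$.*

*Proof.* We may assume that the action is faithful. Put $e=e(X,x)$ and $N=\langle x^X\rangle$. For $L\trianglelefteq X$, the *$L$-pieces* are the orbits of $L$ in the set case and its homogeneous components in the module case. They are permuted transitively by $X$. Assume first:

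$(\dagger)$ *$N$ stabilizes every $L$-piece whenever $1\neq L\trianglelefteq X$.*

Then $\delta(x,\Omega)$ is the average of $\delta(x,\Delta)$ over the $L$-pieces $\Delta$. Let $L^\Delta$ be the group induced by $L$ on $\Delta$. A nontrivial normal subgroup $J$ of $L^\Delta$ moves every point of $\Delta$, or satisfies $[\Delta,J]=\Delta$. Therefore:

$(\ddagger)$ *If $j$ elements of $x^N$ generate on $\Delta$ a group containing such a $J$, then $\delta(x,\Delta)\ge1/j$.*

If $x$ centralizes $F^*(N)$, then so does $N$, and $N$ is abelian. So one of the following cases occurs.

*Case 1: $N$ is abelian.* Take $L=N$, and apply Lemma 2 to the kernels of $N$ on the pieces. It shows that $x$ acts nontrivially on a proportion at least $1/(2e)$ of the pieces. On these, $(\ddagger)$ applies with $j=1$.

*Case 2: $x$ does not centralize $F(N)$.* Choose $L\le F(N)$ minimal among the normal subgroups of $X$ not centralized by $N$. Then $N$ centralizes $L'$, so $L$ has class at most 2. By Lemma 2, applied to the subgroups $C_N(L^\Delta)$, the element $x$ fails to centralize $L^\Delta$ for a proportion at least $1/(2e)$ of the pieces. For such a piece, some $[a,x]$ or $[a,x,b]$ with $a,b\in L$ is a nontrivial central element of $L^\Delta$. So $(\ddagger)$ applies with $j=4$.

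*Case 3: $x$ does not centralize some component of $N$.* Let $L_1,\dots,L_k$ be the $X$-conjugates of this component, $L$ their product, and $T_i=L_i/Z(L_i)$.

Suppose that $x$ moves some $L_i$. Let $\Sigma_\Delta$ be the $N$-invariant set of those $L_i$ that act nontrivially on $\Delta$. By Lemma 2, applied to the kernels of $N$ on the sets $\Sigma_\Delta$, the element $x$ moves some $L_i\in\Sigma_\Delta$ for a proportion at least $1/(2e)$ of the pieces. Write $L_i=\langle a,b\rangle$. The group $\langle x,x^a,x^b,x^{ab}\rangle$ contains $[a,x,b]=[a^{-1},b]$. It also contains $[a,x]$ and $[b,x]$, which act on $L_i$ as $a^{-1}$ and $b^{-1}$. Hence it contains $L_i$ (a similar calculation appears in [2, §3]). So $(\ddagger)$ applies with $j=4$.

Suppose instead that $N$ normalizes every $L_i$. Let $x$ act nontrivially on exactly $u$ of the $T_i$, and let $\alpha$ be the largest of the corresponding numbers $\alpha(T_i,x)$. Lemma 2, applied to the subgroups $C_N(T_i)$, and Lemma 3 give $u/k\gg\alpha/e$. The relation $L_i\in\Sigma_\Delta$ defines a biregular bipartite graph between components and pieces. So at least a proportion $u/k$ of the sets $\Sigma_\Delta$ contain one of these $u$ components. On such a piece, $(\ddagger)$ applies with $j=\alpha$. Hence $\delta(x,\Omega)\ge u/(k\alpha)\gg1/e$.

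This proves (a) under $(\dagger)$. It also proves (b), since there is then only one piece and $\alpha\ll1$ by Lemma 3.

For an arbitrary transitive set, pass to a smallest quotient $X$-set on which $x$ acts nontrivially. This does not increase $\delta$, and $(\dagger)$ holds for the induced permutation group. So (a) holds for all sets. If $(\dagger)$ fails for a module, then $x$ acts nontrivially on some set $\Lambda$ of pieces, and $\delta(x,\Omega)\ge\frac12\delta(x,\Lambda)\gg1/e$. ∎

## 4. Simple groups

In this section $T$ is simple, $1\ne x\in\operatorname{Aut}T$, and $\rho_\ell=\rho_\ell(T,x)$. The four groups $Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$ are not counted as members of their Lie families.

If $T$ has Lie type in characteristic $p$, let $n$ be its untwisted rank, $B$ a Borel subgroup and $U=O_p(B)$. Write $|U|=q^\nu$, where $\nu$ is the number of positive roots and $q=p^f$. For Suzuki and Ree groups, $f$ is a half-integer. We use the standard structure of automorphisms and parabolic subgroups [7, Chapters 2–3]. In particular, $C_{\operatorname{Aut}T}(U)=Z(U)$, and $C_P(O_p(P))\le O_p(P)$ for every proper parabolic subgroup $P$.

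Call $x$ *anisotropic* if it normalizes no proper parabolic subgroup. In that case $C_T(x)$ is a $p'$-group, by the Borel–Tits theorem.

Schur's lemma and orthogonality give, for $z\in T$,
$$\#\{g\in T:[g,x]\in z^T\}=\sum_\chi|\tilde\chi(x)|^2\,\frac{|z^T|\chi(z^{-1})}{\chi(1)},\qquad \sum_\chi|\tilde\chi(x)|^2=|C_T(x)|.\tag{2}$$
Here $\chi$ runs over the $x$-invariant irreducible characters of $T$, and $\tilde\chi$ is an extension to $T\langle x\rangle$. The next lemma adapts Gow's argument [9] to automorphisms.

**Lemma 5.** *Let $T$ have Lie type. Suppose that $x$ is anisotropic, or that $T=PSL_2(q)$ and $x$ fixes exactly two projective points. Then $I_T(x)$ meets the class of every semisimple element $z\ne1$.*

*Proof.* The Steinberg character is afforded by the only nonzero reduced homology group of the poset of proper parabolic subgroups. By the Hopf trace formula, it has an extension whose value at $x$ is $\pm1$. Its value at $z$ is $\pm|C_T(z)|_p$. So its term in the first sum in (2) is an integer prime to $p$.

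All other irreducible characters lie in the principal $p$-block [12]. Since $p$ divides $|z^T|$, their terms vanish modulo a prime ideal over $p$. The sum is therefore nonzero. ∎

**Lemma 6.** *If $T=PSL_2(p^f)$ and $x$ fixes a projective point, then $\rho_p\ge f/2$.*

*Proof.* We may write $x$ as $z\mapsto az^\sigma+b$. It acts on $U\cong\mathbb F_q$ by $u\mapsto au^\sigma$. If this action is nontrivial, it has at most $\sqrt q$ fixed points, so $|[U,x]|\ge\sqrt q$. Otherwise $x$ is a nontrivial translation and $[B,x]=U$. ∎

**Lemma 7.** *Let $T\not\cong PSL_2(q)$ have Lie type and sufficiently large order. If $(T,\{x\})$ has $\mathcal P_r$, then $n^2f\ll r\rho_p$. In particular $\rho_p\ge1$.*

*Proof.* Since $\rho_p\le r$, in any given case it is enough to show that $nf\ll\rho_p$.

*Step 1: $x$ is anisotropic.* We claim that $|C_T(x)|\le|U|^{3/4}$. For $n\ge12$, apply (Q4) to the natural module. This gives $|C_T(x)|\le q^{4(n+1)}$, while $\nu\ge n^2/2$.

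For $n<12$, Jordan's theorem shows that the $p'$-group $C_T(x)$ has an abelian subgroup of bounded index. That subgroup normalizes a Frobenius-stable maximal torus of the algebraic group [15, II.5.16]. So $|C_T(x)|\ll(q+1)^n$. The claim follows because $\nu\ge3n/2$ and $q$ is large.

The group $U$ embeds in a unitriangular group of degree $O(n)$, so it has a normal series of length $O(\log2n)$ with elementary abelian factors. Lemma 1 gives $n^2f\ll\rho_p\log2n$. Hence $nf\ll\rho_p$.

*Step 2: a criterion.* Suppose that $x$ normalizes a proper parabolic subgroup $P$, put $Q=O_p(P)$, and assume:

* (i) every chief factor of $P$ in $Q$ is noncentral and has $\mathbb F_p$-dimension $\gg nf$;
* (ii) there is a family of chief factors $V$ of $P\langle x\rangle$ in $Q$, each of dimension $\gg n^2f$, with $\bigcap C_P(V)=Q$.

If $x$ acts nontrivially on one of these $V$, then Proposition 4 and (1) give $n^2f\ll\dim V\ll r\dim[V,x]\le r\rho_p$. Otherwise $[P,x]\le Q$. Also $[P,x]\ne1$, since $C_{\operatorname{Aut}T}(P)\le Z(P)\cap U=1$ by (i). So $[P,x]$ maps onto a chief factor of $P$ in $Q$, and $nf\ll\rho_p$. Thus (i) and (ii) imply the lemma.

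*Step 3: $n$ is bounded and $x$ is not anisotropic.* Here $q$ is large. The root subgroups give a $B$-invariant series of $U$ whose factors are additive groups of fields of order at least $q$. On each factor, $B$ induces a subgroup of bounded index in the multiplicative group of the field. These factors are therefore irreducible and noncentral. So Step 2 applies to any proper $x$-invariant $P$, with the family of all chief factors of $P\langle x\rangle$ in $Q$.

*Step 4: $n$ is large.* Let $\mathcal V$ be the natural module, of dimension $d$. A minimal $x$-invariant parabolic subgroup $P_0$ is the stabilizer of a flag of (totally singular) subspaces.

Suppose that no member of the flag has dimension in $[d/4,d/3]$. Then $P_0/O_p(P_0)$ has a component of Lie rank $\gg n$, over a field containing $\mathbb F_q$. Let $T_1$ be its simple quotient. If $x$ normalizes $T_1$, then it is anisotropic on $T_1$ by minimality, and Step 1 gives $nf\ll\rho_p$. If $x$ moves $T_1$, take an elementary abelian $p$-subgroup $Y\le T_1$ of dimension $\gg nf$. The commutators $[y,x]$ with $y\in Y$ generate a group projecting onto $Y$, so again $nf\ll\rho_p$.

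Otherwise let $W$ be a member of the flag of such a dimension. Either $x$ fixes $W$, or $T$ is linear and $x$ interchanges $W$ with a member $W'\supset W$ of complementary dimension. Let $P$ be the stabilizer of $W$, or of $W$ and $W'$, respectively. In the linear case with $W$ fixed, the case of a form, and the case of an interchange, take respectively
$$V=\operatorname{Hom}(\mathcal V/W,W),\qquad \operatorname{Hom}(W^\perp/W,W),\qquad \operatorname{Hom}(\mathcal V/W',W'/W)\oplus\operatorname{Hom}(W'/W,W).$$
In each case $V$ is a chief factor of $P\langle x\rangle$ in $Q$, with $\dim V\gg n^2f$ and $C_P(V)=Q$. Every chief factor of $P$ in $Q$ is a nontrivial module for a special linear Levi factor of degree at least $d/4$, and so has dimension $\gg nf$. Step 2 applies. ∎

**Lemma 8.** *If $T$ has Lie type in characteristic $p\ge5$, then some element of $I_T(x)$ has order divisible by $2$ or $3$.*

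*Proof.* We use induction on $|T|$, noting that the conclusion lifts from $x$-invariant sections. For a parabolic subgroup $P$, let $\bar P$ be $O^{p'}(P/O_p(P))$ modulo its centre. This is a direct product of simple groups of Lie type in characteristic $p$.

We are done if $x$ normalizes a proper $P$ and acts nontrivially on $\bar P$. Indeed, if $x$ moves a factor, we take its commutator with an involution of that factor, and otherwise we use induction. Lemma 5 handles anisotropic $x$. By considering a minimal invariant parabolic subgroup, we may therefore assume that $x$ normalizes $B$.

*Relative rank at least 2.* If $x$ preserves the types of parabolic subgroups, choose adjacent Borel subgroups $B_1,B_2$ such that $x$ normalizes $B_1$ but not $B_2$. Then $x$ acts nontrivially on $\bar P$ for $P=\langle B_1,B_2\rangle$.

If $x$ does not preserve types, then $T$ is untwisted of type $A_n$, $D_n$ or $E_6$. Except in type $A_2$, there is a nontrivial $x$-orbit of pairwise nonadjacent nodes, and $x$ moves the factors of the corresponding $\bar P$. In type $A_2$, the element $x$ interchanges the images in $B/U$ of $\operatorname{diag}(-1,-1,1)$ and $\operatorname{diag}(1,-1,-1)$, which gives a commutator of even order.

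*Relative rank 1.* Now $T$ is $PSL_2(q)$ or $PSU_3(q)$, in its natural doubly transitive action. Conjugation in $T$ gives canonical maps $\theta_\omega$ from the point stabilizers onto the cyclic group $B/U=\langle t\rangle$. There is an automorphism $\xi$ of $\langle t\rangle$ with $\theta_{\omega x}(h^x)=\theta_\omega(h)^\xi$. If $h$ fixes $\omega\ne\omega'$, then $\theta_{\omega'}(h)=\theta_\omega(h)^{-q}$.

Choose $h$ fixing $\omega$ and $\omega x$ with $\theta_\omega(h)=t$. Then $\theta_{\omega x}([h,x])$ equals $t^{-1}t^\xi$ if $\omega x=\omega$, and $t^qt^\xi$ otherwise. Both cases occur, so we are done if $t^{q+1}$ has even order. This covers $PSU_3(q)$, and $PSL_2(q)$ with $q$ a square.

There remains $T=PSL_2(q)$ with $x:z\mapsto az^\sigma+b$, where $\sigma$ has odd order $m$ and $q=q_0^m$. If $z\mapsto az^\sigma-z$ is bijective, then $x$ fixes exactly two points and Lemma 5 applies. Otherwise we can conjugate in $PGL_2(q)$ to make $a=1$.

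Suppose $m>1$. If $x$ fixes a point other than $\infty$, then it is conjugate to $\sigma$ and $|C_T(x)|\le q_0^3$. If not, $C_T(x)$ consists of affine maps and has order at most $q_0^2$. Hence $|C_T(x)|\le(q-1)/2$, unless $m=3$ and $x$ is conjugate to $\sigma$.

By the character table of $T$, we have $|\chi(z)|/\chi(1)\le2/(q-1)$ for an involution $z$ and $\chi\ne1$. So if $|C_T(x)|\le(q-1)/2$, then (2) shows that $I_T(x)$ contains an involution. In the excepted case, $x$ has order 3 and normalizes a Sylow 3-subgroup of $T$. It does not centralize it, since $|T|_3=3|PGL_2(q_0)|_3$.

Finally suppose $m=1$, so that $x$ is unipotent. Its commutators in $SL_2(q)$ have all the traces $2+c^2$ with $c\in\mathbb F_q$. Take $y\in SL_2(q)$ of order 3. Its centralizer in $GL_2(q)$ contains a 2-element $v$ of determinant $-1$. Then $(yv)^2\in SL_2(q)$ is regular semisimple, has order divisible by 3, and has trace $2+\operatorname{tr}(yv)^2$. A commutator with this trace has the same order. ∎

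**Proposition 9.** *(a) There is a prime $\ell\ll1$ with $\rho_\ell\ge1$.*

*(b) If $T\not\cong PSL_2(q)$ and $(T,\{x\})$ has $\mathcal P_r$, then $\operatorname{rk}_\ell T\ll r(1+\rho_\ell+\rho_3)$ for every prime $\ell$.*

*Proof.* We may ignore finitely many groups. For groups of Lie type, (a) follows from Lemma 8 if $p\ge5$, and from Lemmas 5–7 if $p\le3$. For (b), Lemma 7 gives $\operatorname{rk}_pT\ll n^2f\ll r\rho_p$ and $n\ll r$. By (Q7), $\operatorname{rk}_\ell T\ll n$ for $\ell\neq p$.

Let $T=A_n$, and let $x$ move $m$ points. Some commutator of $x$ with a 3-cycle is nontrivial. It moves at most six points, which gives (a). There is a set $D$ of at least $m/3$ points with $D\cap Dx=\emptyset$. Commutators with disjoint 3-cycles on $D$ give $\rho_3\ge\lfloor m/9\rfloor$. Conjugates of $x$ with disjoint supports give $\lfloor n/m\rfloor\le r+1$. So $n\ll r(1+\rho_3)$, which gives (b). ∎

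## 5. Normal sections

In Sections 5 and 6 we assume $\mathcal P_r$. Put $\tau=1$ under the hypotheses of Theorem B (the *Hall case*), and $\tau=r$ otherwise. A *normal section* is a quotient of two normal subgroups of $\Gamma$.

**Proposition 10.** *(a) In an elementary abelian normal section $W$ of $H$, the $\Gamma$-composition factors not centralized by $H$ have total dimension $O(\tau r)$.*

*(b) Let $T_1\times\dots\times T_k$ be a normal section of $H$, with all $T_i$ simple. Then at most $3r$ factors are moved by elements of $S$, and $k\ll\tau r$. If $f\le f_0$ for all factors of the form $PSL_2(\ell^f)$, where $f_0\ge0$, then $\sum_i\operatorname{rk}_pT_i\ll\tau r(r+f_0)$ for every prime $p$.*

*Proof.* Put $A=\langle S\rangle$. In the Hall case, also put $N=\langle A^\Gamma\rangle=O^{\pi'}(\Gamma)$, so that $H\le N=\langle A^N\rangle$. We first show:

$(*)$ *In the Hall case, $A$ moves at least half the points of any transitive $N$-set with more than one point.*

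We may pass to a primitive quotient action and to the induced permutation group, in which $A\ne1$. If $O_\pi(N)\ne1$, then $A$ is transitive. Otherwise $M=O_{\pi'}(N)$ is transitive. If $A$ fixes a point $\omega$, then by Glauberman's lemma it has $|C_M(A):C_{M_\omega}(A)|$ fixed points. By considering nested $A$-invariant Sylow subgroups of $M_\omega$ and $M$, one sees that this number divides $|M:M_\omega|$. It is a proper divisor, which proves $(*)$.

(a) The sum of $\dim[V,S]$ over the composition factors $V$ is at most $\dim[W,S]\le r$. So it suffices to prove $\dim V\ll\tau\dim[V,S]$ when $H$ acts nontrivially on $V$.

If $V$ is not homogeneous for $G$, then $A$ permutes the homogeneous components transitively, and $\dim[V,S]\ge\frac12\dim V$. If it is homogeneous, choose $s\in S$ such that $[G,s]$ acts nontrivially. Then $s$ acts nontrivially on every $G\langle s\rangle$-composition factor of $V$. Proposition 4(a) and (1) give $\dim V\ll r\dim[V,s]$.

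In the Hall case, $V$ is a direct sum of nontrivial irreducible $N$-modules. Let $V_0$ be one of them, and let $X$ be the group induced on it by $N$. If some normal subgroup of $X$ acts inhomogeneously, then $(*)$ gives $\dim[V_0,A]\ge\frac14\dim V_0$. If $O_\pi(X)\ne1$, then $[V_0,A]=V_0$. Otherwise the components of $X$ are $\pi'$-groups, and Proposition 4(b) applies to any element of $A$ acting nontrivially.

(b) Let $\Lambda_1$ be the set of factors moved by some element of $S$. Let $\Lambda_2$ be the set of the other factors not centralized by $S$.

For each $T\in\Lambda_1$, choose $s_T\in S$ moving it. For any $Y\le T$, the commutators $[y,s_T]$ with $y\in Y$ generate a group projecting onto $Y$. So $\operatorname{rk}T\le r$, as observed in [1]. The graph with arrows $T\to T^{s_T}$ has an independent set $J$ of size at least $|\Lambda_1|/3$. Take an involution $t_T$ in each $T\in J$. The commutators $[t_T,s_T]$ generate a group projecting onto $C_2^{|J|}$. Hence $|\Lambda_1|\le3r$.

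For each $T\in\Lambda_2$, choose $s_T\in S$ not centralizing it. Subgroups of distinct factors generate their direct product, so $\sum_{T\in\Lambda_2}\rho_\ell(T,s_T)\le r$ for every prime $\ell$. With $\Lambda=\Lambda_1\cup\Lambda_2$, Proposition 9 now gives
$$|\Lambda|\ll r,\qquad\sum_{T\in\Lambda}\operatorname{rk}_pT\ll r(r+f_0).$$

It remains to show that $|O|\ll\tau|O\cap\Lambda|$ for each $\Gamma$-orbit $O$ of factors. If $G$ is intransitive on $O$, then $O\subseteq\Lambda_1$. Otherwise choose $s\in S$ not centralizing the product of the members of $O$, and put $X=G\langle s\rangle$. If $s$ moves a member of $O$, use Proposition 4(a). If it does not, use Lemma 2 with the centralizers of the members of $O$. Either way, $|O|\ll r|O\cap\Lambda|$.

In the Hall case, consider the $N$-orbits in $O$. By $(*)$, at least half of any orbit of length greater than one lies in $\Lambda_1$. A factor normalized by $N$ lies in $\Lambda_2$, since $N=\langle A^N\rangle$ does not centralize it. So $|O|\le2|O\cap\Lambda|$. ∎

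Call $PSL_2(p^f)$ *large* if $f>C_0r$. We now fix the constant $C_0\ge2$.

**Proposition 11.** *If $C_0$ is large enough, then $H/E$ has no large composition factor.*

*Proof.* Suppose otherwise. Take $M\le H$ normal in $\Gamma$ and minimal such that $ME/E$ has a large composition factor. Let $M_0$ be the product of all normal subgroups of $\Gamma$ properly contained in $M$. Then $M/M_0$ is a chief factor, a power of a large group $T=PSL_2(p^f)$, and $M$ is perfect.

If $M$ centralized every $\Gamma$-chief factor in $M_0$, then $M_0\le Z(M)$, since $M$ is perfect. This would give $M\le E$. So there is a chief factor $V=V_1/V_2$ with $V_1\le M_0$ and $C_M(V)\le M_0$.

Since $S$ does not centralize $M/M_0$, there is $y\in I_M(S)\setminus M_0$. By Lemma 3, boundedly many $M$-conjugates of $y$ generate a subgroup $Y$ that projects onto a factor $T$ of $M/M_0$.

If $V$ is abelian, then $\dim[V,y]\le2r$, so $\dim[V,Y]\ll r$. The kernel of $Y/C_Y(V)$ on $[V,Y]$ is abelian. Thus $T$ is a section of $GL([V,Y])$.

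If $V$ is nonabelian, the kernel of $M$ on the set of its simple factors is soluble modulo $V_1C_M(V)$, by (Q2). So this kernel lies in $M_0$. By Proposition 10(b), $Y$ moves $O(r)$ factors. Thus $T$ is a section of a symmetric group of degree $O(r)$.

In both cases, $T$ is a section of $GL_d(\ell)$ for some prime $\ell$ and some $d\ll r$. If $\ell\ne p$, then $f\le2d$ by (Q7). If $\ell=p$, then $f\le d+1$, because $T$ has an element of order at least $(p^f+1)/2$, while elements of $GL_d(p)$ have order less than $p^d$. So $f\ll r$, with a constant independent of $C_0$. This is a contradiction when $C_0$ is large. ∎

## 6. The rank bound

**Proposition 12.** *If $H$ has no large composition factor, then $\operatorname{rk}H\ll\tau r^2\log2r$.*

*Proof.* By (Q1), it suffices to bound $\operatorname{rk}_pH$ for a fixed prime $p$. We may assume that $O_{p'}(H)=1$. Put $Q=O_p(H)$ and $\beta=\tau r\log2r$. For a group $X$, put $\mu(X)=\log_p|\mathrm H_2(X,\mathbb Z)|_p$.

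**Step 1.** *We have $\operatorname{rk}_p(H/Q)\ll\tau r^2$. The group $H/Q$ has $O(\beta)$ composition factors of order $p$, and $\sum\mu(T)\ll\beta$, where the sum is over its nonabelian composition factors.*

Let $R$ be the soluble radical of $H$, so that $F(R)=Q$. Then $R/Q$ acts faithfully and completely reducibly on the direct sum of those $\Gamma$-composition factors of $Q/\Phi(Q)$ that $H$ does not centralize. By (Q4) and Proposition 10(a), $\log_p|R/Q|\ll\tau r$.

Let $M/R=T_1\times\dots\times T_k$ be the socle of $H/R$. By Proposition 10(b) and (Q1), $k\ll\tau r$ and $\operatorname{rk}(M/R)\ll\tau r^2$. The group $H/M$ is an extension of a subgroup of $\prod\operatorname{Out}T_i$ by a subgroup of $\operatorname{Sym}(k)$. So (Q2) gives $\log_p|H/M|_p\ll\beta$. Also $H$ has at most $2k$ nonabelian composition factors, each of rank $O(r^3)$. Step 1 follows, using (Q2) for their multipliers.

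**Step 2.** *Let $Q^*\le Q$ be normal in $\Gamma$. Suppose that $Q/Q^*$ has a $\Gamma$-invariant series of length $c$ with elementary abelian factors. Then*
$$\log_p|Q:Q^*|\ll\tau r^2(c+\log2r).\tag{3}$$

For this step we factor out $Q^*$. Put $K=O^p(H)$. We bound $QK/K$ and $Q\cap K$ separately.

*(2a) The group $QK/K$.* By the Burnside basis theorem, $H/K$ is generated by the images of some $y_1,\dots,y_r\in I_G(S)$. Every element of $(H/K)'$ is the image of a product $[h_1,y_1]\cdots[h_r,y_r]$ [6, Lemma 1.23]. Each $y_i$ has the form $(s^g)^{-1}s$, so $|Q:C_Q(y_i)|\le p^{2rc}$ by Lemma 1. The class of $y_i$ in $H/K$ therefore has size at most $p^{2rc}|H:QK|$.

By Step 1, it follows that $\log_p|(H/K)'|\ll r(rc+\beta)$. The image of $Q$ in the abelianization of $H/K$ has order at most $p^{rc}$. Hence $\log_p|QK/K|\ll r(rc+\beta)$.

*(2b) For every nontrivial irreducible $\mathbb F_pK$-module $V$,*
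$$\dim\mathrm H^1(K,V)\le(4r+1)\dim V.$$

Let $D=C_K(V)$. Let $D_1,\dots,D_t$ be its other $\Gamma$-conjugates, and put $D_0=D\cap D_1\cap\dots\cap D_t$. By inflation–restriction and (Q5),
$$\dim\mathrm H^1(K,V)\le\dim V+\dim\operatorname{Hom}_K(D,V).$$
The series $D\ge D\cap D_1\ge\dots\ge D_0$ shows that every $K$-chief factor of $D/D_0$ is centralized by some $D_i$ with $i\ge1$. Since $D_i\not\le D$, no such factor is isomorphic to $V$. So $\operatorname{Hom}_K(D,V)$ embeds in $\operatorname{Hom}_K(W,V)$, where $W=D_0/D_0'D_0^p$ is a normal section.

The group $K$ is generated by the commutators $[g,y]$, for $g\in K$ and $y\in I_G(S)$, together with the $p'$-parts of these elements $y$. Indeed, the commutators generate $[K,H]$, and $H/[K,H]$ is nilpotent. By (1), each such generator $w$ satisfies $\dim[W,w]\le4r$. One of them acts nontrivially on $V$, so $V$ occurs at most $4r$ times as a composition factor of $W$. Therefore
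$$\dim\operatorname{Hom}_K(W,V)\le4r\dim\operatorname{End}_KV\le4r\dim V.$$
This proves (2b). By duality, the same bound holds for $\mathrm H_1(K,V)$.

*(2c) The group $Q\cap K$.* Take a chief series of $K$. Let $\lambda$ be the total dimension of its noncentral factors that are $p$-groups, and let $z$ be the number of its central factors of order $p$. Step 1 and Proposition 10(a) give $\lambda\ll\beta+\tau rc$.

We bound $z$ by following $\mu$ down the series. Let $V$ be a minimal normal subgroup of a quotient $X$ of $K$. By the Lyndon–Hochschild–Serre spectral sequence, $|\mathrm H_2(X,\mathbb Z)|$ divides
$$|\mathrm H_2(X/V,\mathbb Z)|\cdot|\mathrm H_1(X/V,V^{\rm ab})|\cdot|\mathrm H_2(V,\mathbb Z)_X|.$$
There are four cases.

* If $V$ is an abelian $p'$-group, then $\mu(X)\le\mu(X/V)$.
* If $V=T^m$ with $T$ simple, then $\mu(X)\le\mu(X/V)+m\mu(T)$.
* If $V$ is a noncentral $p$-group, then $\mu(X)\le\mu(X/V)+(4r+2)\dim V$. Indeed, $\mathrm H_1(X/V,V)$ is a quotient of $\mathrm H_1(K,V)$, so (2b) applies, and $\dim(\Lambda^2V)_X\le\dim\operatorname{Hom}_X(V,V^*)\le\dim V$.
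* If $V$ is central of order $p$, then $\mu(X)=\mu(X/V)-1$. This holds because $X^{\rm ab}$ is a $p'$-group, by Ganea's exact sequence [8]
$$X^{\rm ab}\otimes V\to\mathrm H_2(X,\mathbb Z)\to\mathrm H_2(X/V,\mathbb Z)\to V\to X^{\rm ab}.$$

Summing over the series gives
$$0\le\mu(K)\le(4r+2)\lambda+\sum\mu(T)-z.$$
Hence $\log_p|Q\cap K|\le\lambda+z\ll r(\beta+\tau rc)$. Together with (2a), this proves (3).

**Step 3.** *We have $\operatorname{rk}Q\ll\tau r^2\log2r$.*

We follow the method of Lubotzky and Mann. Put $\mathbf p=p$ if $p$ is odd and $\mathbf p=4$ if $p=2$. Define $Q_0=Q$ and $Q_{i+1}=Q_i'Q_i^{\mathbf p}$. By (3), $\log_p|Q:Q_{j+2}|\ll\tau r^2(j+\log2r)$ for all $j$. So there is $j\ll\log2r$ with $2^j\ge\log_p|Q:Q_{j+2}|$.

Let $Y_0=Q_j/Q_j^{\mathbf p}Q_{j+2}$ and $Y_{a+1}=[Y_a,Q]$. Then $Y_{2^j}=1$. Induction on $i$ gives $[Y_a,Q_i]\le Y_{a+2^i}$ for all $a$. The inductive step uses the three subgroups lemma and the congruence
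$$[y,g^{\mathbf p}]\equiv[y,g]^{\mathbf p}=1\pmod{Y_{a+2^{i+1}}}\qquad(y\in Y_a,\ g\in Q_i).$$
In particular $Y_0$ is abelian, so $Q_{j+1}=Q_j^{\mathbf p}Q_{j+2}$. Since $Q_{j+2}\le\Phi(Q_{j+1})$, we get $Q_{j+1}=Q_j^{\mathbf p}$. Thus $Q_j$ is powerful, and (Q6) gives
$$\operatorname{rk}Q\le\log_p|Q:Q_{j+1}|\ll\tau r^2\log2r.$$

Steps 1 and 3 prove the proposition. ∎

**Proof of Theorem A.** The subgroup $E$ is characteristic in $H$. By Proposition 11, we can apply Proposition 12 in $\Gamma/E$, which gives the rank bound. Proposition 10(b), applied to $E/Z(E)$, bounds the number of components. Its proof shows that a simple factor moved by an element of $S$ has rank at most $r$, so $S$ normalizes each component of $E$. The last assertion follows from Lemma 6, since $f>2r$. ∎

If $E\ne1$, then $H$ does not centralize $E$. So some $s\in S$ acts without fixed points on the projective line of a simple factor $T$ of $E/Z(E)$. The order of $s$ is not coprime to $|T|$, because otherwise $s$ would normalize a Sylow subgroup for the defining characteristic and fix a point.

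**Proof of Theorem B.** Suppose that $E\ne1$, and take $s$ and $T$ as above. Then $T$ is not a $\pi'$-group, so it is a $\pi$-group. The Hall subgroup $S$ therefore induces every inner automorphism of $T$. Some nontrivial inner automorphisms fix a point, which contradicts Theorem A. So $E=1$, and Propositions 11 and 12 apply with $\tau=1$. ∎

**Proof of Corollary D.** We show that $E=1$. In case 1 this is clear. Otherwise suppose that $E\ne1$, and take $s$ and $T$ as above. In case 2, $T$ is a $\pi'$-group and $s$ is a $\pi$-element, which is impossible. In case 3, Lemma 5 gives $y\in I_G(s)$ inducing a nontrivial split semisimple element of $T$. Lemma 6, applied to $y$, gives $f\le2r$, a contradiction. ∎

## 7. Proof of Theorem C

Let $V=\mathbb F_3^n$, and let $Q=V\times\Lambda^2V$ with multiplication
$$(v,z)(w,z')=(v+w,\ z+z'+v\wedge w).$$
Let $a$ be the automorphism $(v,z)\mapsto(-v,z)$, and put $D=Q\rtimes\langle a\rangle$. Then $I_D(\langle a\rangle)=I_Q(\langle a\rangle)=V\times\{0\}$. A subset spanning $W\le V$ generates $W\times\Lambda^2W$, which has $\dim W$ generators. So $\mathcal P_n$ holds, while $[D,a]=[Q,a]=Q$ has rank at least $\binom n2$. The group $\langle a\rangle$ acts coprimely on $Q$ and is a Sylow 2-subgroup of the soluble group $D$. This proves the first assertion.

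Now let $G=D\wr C_n$, let $s=(a,1,\dots,1)$, and put $S=\langle s\rangle$. The normal subgroup $[G,S]$ contains the first copy of $Q$, hence all $n$ copies. So its rank is at least $n\binom n2$.

Let $Z\subseteq I_G(S)$. Each element of $Z$ has the form $s^gs$ and is inverted by $s$. So $\langle Z\rangle$ has index at most 2 in $L=\langle Z,s\rangle$. The group $L$ is generated by conjugates of $s$, each of which lies in a single copy of $D$. Thus $L=L_1\times\dots\times L_n$, where each $L_i\le D$ is generated by conjugates of $a$.

By the first paragraph, a nontrivial $L_i$ is generated by an involution $a_i$ and elements $w_{i1},\dots,w_{in}$ of order dividing 3 that are inverted by $a_i$. If $L_i=1$, take all these elements to be trivial. Put $w_j=\prod_iw_{ij}$. Then $[w_j,a_i]=w_{ij}$, so $L$ is generated by the $2n$ elements $a_i$ and $w_j$. By Schreier's formula, $\langle Z\rangle$ is $4n$-generated. Hence $\mathcal P_{4n}$ holds. ∎
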